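\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\la}{\lambda}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SC}{\mathit{sc}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\begin{frontmatter}

\title{Self-conjugate $(s_1,s_2,\dots,s_p)$-core partitions with arbitrary moduli \\ and random filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite set $S$ of moduli with greatest common divisor $1$, let $c(S)$ be the number of partitions that are $s$-cores for every $s\in S$, and let $\SC(S)$ be the number of self-conjugate ones. These numbers have been evaluated for two moduli, for arithmetic progressions, and for some other special families.

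In this paper, we allow arbitrary moduli. We prove that $b\,c(S)^{1-o(1)}\leq \SC(S)^2\leq b\,c(S)$ uniformly in $S$, where $b$ is the smallest odd modulus. For any fixed number of comparable moduli, we express the growth rates of both numbers as an entropy, and we show that generic moduli have the fewest cores on the exponential scale. We also show that a bounded number of comparable moduli determines the growth rate to any prescribed accuracy, while exact counting is \#P-hard. The main tool is a covariance identity for random filters, which comes from conjugation.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\la=(\la_1,\la_2,\dots)$ be a partition, and let $\la'$ be its \emph{conjugate}, which lists the column lengths of its Young diagram. We call $\la$ \emph{self-conjugate} if $\la=\la'$. The box $(i,j)$ has \emph{hook length} $\la_i+\la'_j-i-j+1$, and $\la$ is an \emph{$s$-core} if $s$ is not a hook length. By a \emph{set of moduli} we mean a set $S=\{s_1<s_2<\dots<s_p\}$ of integers at least $2$ with greatest common divisor $1$. An \emph{$S$-core} is a partition that is an $s$-core for each $s\in S$. There are finitely many $S$-cores. We write $c(S)$ for their number and $\SC(S)$ for the number of self-conjugate ones.

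The enumeration of simultaneous cores began with the case $p=2$.

\begin{thm}\cite[Theorem 1]{Anderson}\label{thm:anderson}
If $s$ and $t$ are coprime, then
\[
c(\{s,t\})=\frac{1}{s+t}\binom{s+t}{s}\,.
\]
\end{thm}

\begin{thm}\cite[Theorem 1]{FMS}
If $s$ and $t$ are coprime, then
\[
\SC(\{s,t\})=\binom{\lfloor s/2\rfloor+\lfloor t/2\rfloor}{\lfloor s/2\rfloor}\,.
\]
\end{thm}

Much of the later work concerns arithmetic progressions (see \cite{AL,CHS,Wang,YYZ}). Cho-Huh-Sohn \cite{CHS2} counted the $(s,s+d,\dots,s+pd)$-cores by means of rational Motzkin paths, and Cho-Huh found the self-conjugate analogue.

\begin{thm}\cite[Theorem 1.7]{CH}\label{thm:CH}
Let $s$ and $d$ be coprime and let $p\geq2$. The self-conjugate $(s,s+d,\dots,s+pd)$-cores are in bijection with the paths from $(0,0)$ to $(\lfloor s/2\rfloor+\lceil d/2\rceil,-\lceil d/2\rceil)$ with steps $(1,1)$, $(1,0)$, $(1,-1)$ that avoid an explicit list of factors, prefixes, and suffixes.
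\end{thm}

Much less is known for general moduli. When two of the moduli are coprime, Baek-Nam-Yu \cite{BNY} expressed $c(S)$ through the lattice points of a polytope. The number $c(S)$ is also the order of the ideal class monoid of the semigroup generated by $S$. In that setting, Casabella-D'Anna-Garc\'ia-S\'anchez \cite{CDG} proved $2^{s_1-1}\leq c(S)\leq\prod_i(k_i+1)$, where the $k_i$ are the Kunz coordinates. These results do not determine the exponential growth rate of $c(S)$ or of $\SC(S)$. An exact relation between self-conjugate and ordinary cores is known when all moduli are even \cite{CHS0}, a case in which there are infinitely many cores.

Here we study the two numbers for all sets of moduli. In Section~\ref{sec:2}, we introduce the ``window'' of a set of moduli and bound how fast its number of filters can grow. In Section~\ref{sec:3.1}, we deduce our main result, a square root law that places no condition on the number, the sizes, or the arithmetic of the moduli.

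\begin{thm}\label{thm:main}
Let $S$ be a set of moduli and let $b$ be its smallest odd element. Then
\[
\SC(S)^2\leq b\,c(S).
\]
Conversely, for every $\varepsilon>0$ there is a number $c_0$, depending only on $\varepsilon$, such that
\[
\SC(S)^2\geq b\,c(S)^{1-\varepsilon}\qquad\text{whenever } c(S)\geq c_0.
\]
\end{thm}

The condition $c(S)\geq c_0$ holds as soon as $s_1$ is large. The factor $b$ is needed, since $c(\{2,b\})=\SC(\{2,b\})=(b+1)/2$.

In Section~\ref{sec:3.2}, we find the growth rate itself. Let $r\geq2$, and let $V$ be a finite generating set of the group $\ZZ^r$ for which the cone
\[
\mathcal C=\{u\in\RR^r: u\cdot v>0\text{ for all }v\in V\}
\]
is nonempty. We call a primitive vector $u\in\ZZ^r$ \emph{admissible} if $u\cdot v\geq2$ for all $v\in V$. In that case $S(u)=\{u\cdot v:v\in V\}$ is a set of moduli. Let $R(u)$ be the smallest value of $\|x\|_\infty$ over the nonzero $x\in\ZZ^r$ with $u\cdot x=0$. The set $V=\{(1,i):0\leq i\leq p\}$ gives the family of Theorem~\ref{thm:CH}, and the standard basis of $\ZZ^p$ gives all sets of $p$ moduli.

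\begin{thm}\label{thm:rate}
There is a continuous function $\sigma_V:\mathcal C\to(0,\infty)$, homogeneous of degree one and given by \eqref{eq:sigma} below, such that the following hold for every admissible $u$ and $S=S(u)=\{s_1<\dots<s_p\}$.
\begin{enumerate}
\item[(a)] $c(S)\geq e^{\sigma_V(u)}/(25s_1s_p)$.
\item[(b)] If $s_p\leq Ms_1$, then
\[
\log c(S)=\sigma_V(u)+O\bigl(s_1R(u)^{-1/3}\bigr)\quad\text{and}\quad
\log \SC(S)=\tfrac12\sigma_V(u)+O\bigl(s_1R(u)^{-1/3}+s_1^{1-1/(3p)}\bigr),
\]
where the implied constants depend only on $V$ and $M$.
\end{enumerate}
\end{thm}

After passing to a subsequence, Theorem~\ref{thm:rate} gives the asymptotics of both logarithms for every family with a fixed number of comparable moduli (Remark~\ref{rem:all}). In Section~\ref{sec:3.3}, we reduce an unbounded number of comparable moduli to a bounded number. The function $\sigma_V$ is defined by a limit, and we do not claim a closed form for it. In Section~\ref{sec:3.4}, we show that computing $c(S)$ or $\SC(S)$ exactly is \#P-hard.

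Several of our tools come from statistical mechanics. Exchanging the components on which two configurations differ is a simple case of Sheffield's cluster swapping \cite{Sheffield}. The covering inequality in Proposition~\ref{prop:sandwich} is an instance of an inequality of Ruozzi \cite{Ruozzi}. When $V$ is the standard basis, the model behind $\sigma_V$ is the stepped surface model of Linde-Moore-Nordahl \cite{LMN}, whose entropy is studied in \cite{CKP,Lammers,Sheffield}. Our estimates are uniform in $S$ because of Proposition~\ref{prop:sum}, which we have not seen elsewhere.

\section{The window of a set of moduli}\label{sec:2}

Fix a set of moduli $S$, and write $s=s_1$, $c=c(S)$, and $\SC=\SC(S)$. Let $\Gamma$ be the additive monoid generated by $S$, and let $F$ be the largest integer outside $\Gamma$. Intervals in this section are sets of integers, and implied constants are absolute. A \emph{filter} of a poset is an upward closed subset. Taking minimal elements is a bijection from the filters of a finite poset to its antichains.

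\begin{defn}
Order $\ZZ$ by $x\preceq y$ if $y-x\in\Gamma$. An \emph{$S$-set} is a nonempty filter of $\ZZ$ that is bounded below as a set of integers. Put $\bar x=-1-x$ and $A^*=\{x:\bar x\notin A\}$, and call $A$ \emph{self-conjugate} if $A=A^*$.

The \emph{window} of length $w$ is the subposet $[0,w)$. Let $Z(w)$ be its number of filters, and let
\[
q(w)=\frac{Z(w)}{Z(w-1)}-1 .
\]
For even $w$, let $Y(w)$ be the number of self-conjugate $S$-sets contained in $[-w/2,\infty)$.
\end{defn}

We have $0\leq q(w)\leq1$ and $Y(w)\leq\SC$, the latter by part (a) of the next proposition. Each set counted by $Y(w)$ contains $[w/2,\infty)$. The following description of cores is standard (see \cite{Anderson,CHK}).

\begin{prop}\label{prop:basic}
\begin{enumerate}
\item[(a)] The $S$-cores are in bijection with the $S$-sets up to translation. The self-conjugate $S$-cores are in bijection with the self-conjugate $S$-sets.
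\item[(b)] For $w\geq1$ we have $Z(w)-Z(w-1)\leq c$, with equality if $w>F$. In particular, $Z(w)\leq(w+1)c$.
\item[(c)] We have $c\geq2^{s-1}$ and $c\geq F/2$.
\end{enumerate}
\end{prop}

\begin{proof}
\begin{enumerate}
\item[(a)] Let $A(\la)=\ZZ\setminus\{\la_i-i:i\geq1\}$. Every set that is bounded below and contains all large integers has a unique expression $A(\la)+t$. The hook lengths of $\la$ are the positive differences $y-x$ with $x\in A(\la)$ and $y\notin A(\la)$. Hence $\la$ is an $S$-core if and only if $A(\la)$ is a filter. Finally, $(A(\la)+t)^*=A(\la')-t$.
\item[(b)] The difference counts the filters of $[0,w)$ that contain $0$. These correspond to the $S$-sets with minimum $0$ that contain $[w,\infty)$. The last condition is automatic if $w>F$.
\item[(c)] The first bound is (b) with $w=s$. Since $x$ and $F-x$ cannot both lie in $\Gamma$, at least $F/2$ positive integers $j$ lie outside $\Gamma$. The corresponding $S$-sets $\Gamma\cup[j,\infty)$ are distinct and have minimum $0$.
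\end{enumerate}
\end{proof}

For real $v\geq0$ and $t\geq s$, define
\[
N(v)=|\Gamma\cap[0,v)|,\qquad g(t)=\gcd\{a\in S:a\leq t\},\qquad L(t)=\int_t^\infty\frac{g(y)-1}{y}\,dy .
\]
The function $g$ is nonincreasing, its values divide $s$, and $g(t)=1$ for $t\geq s_p$.

\begin{lem}\label{lem:N}
If $t\geq s$ and $m$ is an integer with $1\leq m\leq s/g(t)$, then $N(v)\geq m(v-mt/2)/s$ for all $v\geq0$. Moreover, $F<ss_p$.
\end{lem}

\begin{proof}
Consider the residues modulo $s$ of the sums of at most $j$ moduli not exceeding $t$. This set grows strictly with $j$ until it becomes the subgroup of order $s/g(t)$. So there are elements $a_0,\dots,a_{m-1}$ of $\Gamma$, pairwise incongruent modulo $s$, with $a_i\leq it$. The progression $a_i+s\ZZ_{\geq0}$ contributes at least $(v-it)/s$ to $N(v)$, and summing over $i$ gives the bound. Taking $t=s_p$ and $m=s$ shows that $F<ss_p$.
\end{proof}

A \emph{component} of a subset of a poset is a connected component of its comparability graph.

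\begin{lem}\label{lem:swap}
Let $X\subseteq X'$ be filters of a poset. The pairs $(U,U')$ of filters with $U\cap U'=X$ and $U\cup U'=X'$ are exactly the pairs obtained from $(X,X)$ by adding each component of $X'\setminus X$ to one of the two sets.
\end{lem}

\begin{proof}
In such a pair, each element of $X'\setminus X$ lies in exactly one of $U$ and $U'$, and comparable elements lie in the same one. Conversely, an element above a point of a component lies in $X$ or in that component. Hence adding components to $X$ gives a filter.
\end{proof}

\subsection{The growth of the number of filters}

We use the FKG inequality \cite{FKG} in the following form. Suppose that a family of subsets of a finite set is closed under union and intersection. Then, under the uniform measure on the family, two functions that increase under inclusion have nonnegative covariance.

\begin{prop}\label{prop:sum}
Let $U$ be a uniformly random filter of $[0,w)$, and let $\rho(y)=\PP(y\in U)$. Then $\rho$ is nondecreasing, $\rho(y)+\rho(w-1-y)=1$, and
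\begin{equation}\label{eq:sum}
2q(w)\sum_{\gamma\in\Gamma\cap[0,w)}\bigl(1-\rho(\gamma)\bigr)\leq1 .
\end{equation}
\end{prop}

\begin{proof}
Conjugation $U\mapsto\{y\in[0,w):w-1-y\notin U\}$ is an involution on the filters of $[0,w)$. This gives $\rho(y)+\rho(w-1-y)=1$ and $\EE|U|=w/2$.

Let $U'$ be a uniformly random filter of $[0,w+1)$. Given $0\notin U'$, it is a uniform filter of $[1,w+1)$. Given $w\in U'$, its restriction is a uniform filter of $[0,w)$. For $1\leq y<w$, the FKG inequality therefore gives
\[
\rho(y-1)=\PP(y\in U'\mid0\notin U')\leq\PP(y\in U')\leq\PP(y\in U'\mid w\in U')=\rho(y).
\]

Given $0\notin U$, the set $U$ is a uniform filter of $[1,w)$, so its expected size is $(w-1)/2$. Writing $I_y$ for the indicator of $y\in U$, we obtain the identity
\[
\sum_{y=0}^{w-1}\Cov(I_0,I_y)=-\Cov(1-I_0,|U|)=\frac{1-\rho(0)}{2}\,.
\]
Every term on the left is nonnegative by the FKG inequality. If $y\in\Gamma$, then $0\in U$ implies $y\in U$, so the term equals $\rho(0)(1-\rho(y))$. Since $\rho(0)/(1-\rho(0))=q(w)$, we get \eqref{eq:sum}.
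\end{proof}

\begin{example}
For $S=\{4,5,6\}$, the values $Z(0),\dots,Z(8)$ are $1,2,4,8,16,24,32,40,49$. Here $F=7$ and $c=49-40=9$. For $w=6$, we have $q(6)=1/3$, and $\rho$ takes the values $\frac14,\frac38,\frac12,\frac12,\frac58,\frac34$. The left side of \eqref{eq:sum} is $\frac23(\frac34+\frac38+\frac14)=\frac{11}{12}$.
\end{example}

\begin{cor}\label{cor:q}
\begin{enumerate}
\item[(a)] $q(w)\leq N(w)^{-1/2}$.
\item[(b)] If $t$ and $m$ are as in Lemma~\ref{lem:N} and $w>mt$, then $q(w)\leq s/(m(w-mt))$.
\item[(c)] If $w\geq4F$, then $q(w)\leq2/w$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $1-\rho(\gamma)=\rho(w-1-\gamma)\geq\rho(0)\geq q(w)/2$, so \eqref{eq:sum} gives (a).

Since $\rho$ is nondecreasing, there is a random integer $\xi\in[0,w]$ with $\PP(\xi>y)=1-\rho(y)$ for $0\leq y<w$. Then $\EE\xi=w/2$, and the sum in \eqref{eq:sum} is $\EE N(\xi)$. Now (b) follows from Lemma~\ref{lem:N}, and (c) follows from $N(v)\geq v-F$.
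\end{proof}

\begin{cor}\label{cor:tail}
For integers $w'\geq w\geq2s_p$, we have
\[
\log Z(w')-\log Z(w)\leq\frac{8ss_p}{w}+2\log\frac{w'}{w}\qquad\text{and}\qquad
\log c\leq\log Z(w)+\frac{8ss_p}{w}+2\log s .
\]
\end{cor}

\begin{proof}
For $v\geq2s_p$, apply Corollary~\ref{cor:q}~(b) with $t=s_p$ and $m=\min(s,\lfloor v/(2s_p)\rfloor)$. This gives $q(v)\leq2/v+8ss_p/v^2$, and we sum over $w<v\leq w'$. For the second bound take $w'=\max(w,ss_p)>F$, so that $c\leq Z(w')$.
\end{proof}

\subsection{Self-conjugate filters}

We first bound $\SC$ from above by merging two self-conjugate sets into one $S$-set.

\begin{prop}\label{prop:upper}
We have $\SC^2\leq bc$.
\end{prop}

\begin{proof}
Let $I$ and $J$ be self-conjugate $S$-sets, and put $X=I\cap J$ and $X'=I\cup J=X^*$. The map $x\mapsto\bar x$ reverses the order and exchanges $I\setminus J$ with $J\setminus I$. By Lemma~\ref{lem:swap}, the components of the finite set $X'\setminus X$ come in pairs $\{C,\bar C\}$, with one member in $I$ and the other in $J$. Call the member with the larger maximum the \emph{leading} one.

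Let $A$ be the union of $X$ and all the sets $C\cup\bar C$ whose leading component lies in $I$. By Lemma~\ref{lem:swap}, $A$ is an $S$-set. The set $A^*$ is the union of $X$ and the remaining pairs. Hence $A$ determines $X=A\cap A^*$ and $X'=A\cup A^*$, and then it determines $I$ and $J$. So $(I,J)\mapsto A$ is injective.

Let $y=-(b+1)/2$, so that $\bar y=y+b\succeq y$. A self-conjugate $S$-set contains exactly one of $y$ and $\bar y$, which must be $\bar y$. Since $X\subseteq A\subseteq X'$, we have $y\notin A$ and $y+b\in A$. An arbitrary $S$-set $B$ has exactly $b$ integers $x$ with $x\notin B$ and $x+b\in B$, one in each class modulo $b$. Hence at most $b$ translates of $B$ can occur as $A$.
\end{proof}

In the other direction, we cut the window into two incomparable halves that are mirror images of each other.

\begin{lem}\label{lem:cut}
Let $w\geq2$ be even and $K\geq1$. If at most $K$ moduli are smaller than $w$, then
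\[
\log Z(w)\leq2\log Y(w)+O\bigl(1+w^{2-1/K}/s\bigr).
\]
\end{lem}

\begin{proof}
Choose a prime $\ell$ with $w<\ell<2w$, and let $Q$ be the largest integer with $Q^K<\ell$. Then $Q\geq\ell^{1/K}/2$. By the pigeonhole principle, there is an integer $j\not\equiv0\pmod\ell$ such that $2ja/\ell$ is within $1/Q$ of an integer for every modulus $a<w$.

Let $W=[-w/2,w/2)$, and define $\varphi:W\to\RR/\ZZ$ by $\varphi(x)=j(2x+1)/\ell$. This map is injective, and $\varphi(\bar x)=-\varphi(x)$. Two comparable elements of $W$ differ by a sum of fewer than $w/s$ moduli, each smaller than $w$. Hence their images are at distance less than $\theta=w/(sQ)$. Put
\[
W_+=\{x\in W:\theta<\varphi(x)<\tfrac12-\theta\}\qquad\text{and}\qquad W_-=\overline{W_+}\,,
\]
where $\varphi(x)$ is represented in $[0,1)$. No element of $W_+$ is comparable with an element of $W_-$, and at most $4\theta\ell+2$ elements of $W$ lie in neither set. If $W_+$ has $z$ filters, then so does $W_-$, and therefore $Z(w)\leq2^{4\theta\ell+2}z^2$. As $\theta\ell=O(w^{2-1/K}/s)$, it remains to show that $z\leq Y(w)$.

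Let $U$ be a filter of $W_+$. Then $T=U\cup\overline{W_+\setminus U}$ is a filter of $W_+\cup W_-$, and it contains exactly one element of each pair $\{x,\bar x\}$ in that set. Let $X=T+\Gamma$. If both $k$ and $\bar k$ were in $X$, there would be $x,y\in T$ with $x\preceq k\preceq\bar y$. This would put $\bar y$ in $T$, which is impossible. Hence $X\subseteq X^*$.

Now let $A=X\cup(X^*\cap\ZZ_{\geq0})$. It is a filter contained in $[-w/2,\infty)$. The operation $*$ exchanges unions with intersections and fixes $\ZZ_{\geq0}$, so
\[
A^*=X^*\cap(X\cup\ZZ_{\geq0})=A .
\]
Since $A$ is self-conjugate and contains $T$, we have $A\cap W_+=U$. Thus different filters $U$ give different sets $A$.
\end{proof}

Corollary~\ref{cor:q}~(a) allows us to remove the restriction on the number of moduli.

\begin{prop}\label{prop:local}
For every even $w\geq s$, we have
\[
\log Z(w)\leq2\log Y(w)+O\left(\frac{w^2}{s(\log w)^{1/4}}\right).
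\]
\end{prop}

\begin{proof}
Let $K=\lceil\sqrt{\log w}\,\rceil$. Let $w'\leq w$ be the largest even number such that at most $K$ moduli are smaller than $w'$, and note that $w'\geq2$. For $w'+2\leq v\leq w$ we have $N(v)>K$. By Corollary~\ref{cor:q}~(a),
\[
\log Z(w)\leq\log Z(w')+\log2+wK^{-1/2}.
\]
Now apply Lemma~\ref{lem:cut} to $w'$, and use $Y(w')\leq Y(w)$ and $w^{-1/K}=O((\log w)^{-1/4})$.
\end{proof}

\subsection{Moduli larger than the window}

If the small moduli have a common divisor, then residue classes can slide past each other. The next two results show that $L$ measures this freedom, both for self-conjugate cores and for all cores.

\begin{lem}\label{lem:slide}
If $w$ is a positive multiple of $2s$, then
\[
2\log\SC\geq2\log Y(w)+L(4w)+\log\frac{b}{4w}\,.
\]
\end{lem}

\begin{proof}
For $i\geq0$, let $g_i=g(2^{i+2}w)$. The involution $x\mapsto\bar x$ fixes one class modulo $g_i$ if $g_i$ is odd, and none if $g_i$ is even. Choose $\epsilon_i:\ZZ\to\{0,\pm1\}$ of period $g_i$ such that $\epsilon_i(\bar x)=-\epsilon_i(x)$ and $\epsilon_i$ vanishes only on the fixed class. There are $2^{\lfloor g_i/2\rfloor}$ choices, and $\epsilon_i=0$ for large $i$. Put $\tau=w\sum_i2^i\epsilon_i$. For a set $A_0$ counted by $Y(w)$, let
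\[
A=\{x:x-\tau(x)\in A_0\}.
\]
Since $\tau(\bar x)=-\tau(x)$, we have $A=A^*$.

We check that $A$ is an $S$-set. Let $x\in A$ and $a\in S$. If $a\leq4w$, then every $g_i$ divides $a$, so $\tau(x+a)=\tau(x)$ and $x+a\in A$. Otherwise $2^{j+2}w<a\leq2^{j+3}w$ for some $j\geq0$, and $g_i$ divides $a$ for all $i>j$. Then $|\tau(x+a)-\tau(x)|\leq2^{j+2}w-2w$, and so
\[
x+a-\tau(x+a)>x-\tau(x)+2w>w/2 .
\]
Again $x+a\in A$.

Next, $A$ determines all of our choices. The function $\tau$ has period $s$, and its values are multiples of $s$. In each class modulo $s$, the least element of $A$ is therefore $m+\tau(m)$, where $m\in[-w/2,w)$ is the least element of $A_0$ in that class. Any two possible values of $\tau$ on the class differ by a multiple of $2w$. Hence $A$ determines $A_0$ and $\tau$. Two digit sequences that first differ in position $i$ give values of $\tau$ that are incongruent modulo $2^{i+2}w$, so $\tau$ determines every $\epsilon_i$.

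It follows that $\SC\geq Y(w)\prod_i2^{\lfloor g_i/2\rfloor}$. As $g$ is nonincreasing,
\[
2\log\SC\geq2\log Y(w)+\int_{4w}^\infty\frac{2\lfloor g(t)/2\rfloor}{t}\,dt .
\]
Finally, $2\lfloor g(t)/2\rfloor$ equals $g(t)$ for $t<b$ and equals $g(t)-1$ for $t\geq b$.
\end{proof}

Taking $w=2s$ and using Proposition~\ref{prop:upper}, we get $L(8s)\leq\log c+\log8s$. We also have $L(s)\leq L(8s)+s\log8$, and $s=O(\log c)$ by Proposition~\ref{prop:basic}~(c). Hence
\begin{equation}\label{eq:L}
L(s)\leq\log c+O(s)=O(\log c).
\end{equation}

\begin{prop}\label{prop:global}
Let $0<\eta\leq1/8$, let $x\geq\eta^{-2/\eta}$ be an integer, and let $w=xs$. Then
\[
\log c\leq\log Z(w)+L(4w)+O(\eta\log c).
\]
\end{prop}

\begin{proof}
For real $v\geq w$, put
\[
y=(v/s)^\eta,\qquad t=v/y^2,\qquad m=\min\bigl(\lfloor y\rfloor,\,s/g(t)\bigr).
\]
Then $y\geq\eta^{-2}$, $t\geq s$, and $mt\leq\eta v$. Corollary~\ref{cor:q}~(b) gives
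\[
(1-\eta)\,q(\lceil v\rceil)\leq\frac{s}{mv}\leq\frac{g(t)-1}{v}+\frac1v+\frac{2s}{vy}\,.
\]
Let $w_1=\max(w,4F)$ and $t_0=sx^{1-2\eta}$. We integrate over $w\leq v\leq w_1$, using $dt/t=(1-2\eta)\,dv/v$ and $\int_w^\infty dv/(vy)=x^{-\eta}/\eta\leq\eta$. The result is
\[
(1-\eta)\log\frac{Z(w_1)}{Z(w)}\leq\frac{L(t_0)}{1-2\eta}+\log\frac{w_1}{w}+2\eta s .
\]
By Proposition~\ref{prop:basic}~(b) and Corollary~\ref{cor:q}~(c),
\[
c\leq q(w_1)Z(w_1)\leq\frac{2}{w_1}Z(w_1)\leq\frac{w}{w_1}Z(w_1).
\]
Combining the last two displays, we find that
\[
\log c\leq\log Z(w)+L(t_0)+O\bigl(\eta\,(L(s)+\log(w_1/w)+s)\bigr).
\]
The error term is $O(\eta\log c)$, by \eqref{eq:L} and $w_1/w\leq F\leq2c$.

It remains to replace $t_0$ by $4w$. Since $g$ is nonincreasing, we have $(g(t_0)-1)\log(t_0/s)\leq L(s)$. Therefore
\[
L(t_0)-L(4w)\leq(g(t_0)-1)\log\frac{4w}{t_0}\leq L(s)\,\frac{\log(4x^{2\eta})}{(1-2\eta)\log x}=O(\eta\log c),
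\]
where we used $x^\eta\geq4$.
\end{proof}

\section{Counting cores with arbitrary moduli}\label{sec:3}

We now apply the estimates of Section~\ref{sec:2}, keeping its notation.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:3.1}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality is Proposition~\ref{prop:upper}. For the second, fix $0<\eta\leq1/8$ and an even integer $x\geq\eta^{-2/\eta}$, and put $w=xs$. Applying Lemma~\ref{lem:slide}, Proposition~\ref{prop:local}, and Proposition~\ref{prop:global} in turn, we get
\begin{align*}
2\log\SC&\geq2\log Y(w)+L(4w)+\log b-\log4w\\
&\geq\log Z(w)+L(4w)+\log b-O\bigl(x^2s(\log s)^{-1/4}\bigr)\\
&\geq\log(bc)-O(\eta\log c)-O\bigl(x^2s(\log s)^{-1/4}\bigr).
\end{align*}
Choose $\eta$ so small that the first error term is at most $(\varepsilon/2)\log c$. Since $2\leq s\leq1+\log_2c$, we have $s(\log s)^{-1/4}=o(\log c)$ as $c\to\infty$, uniformly in $S$. So the second error term is also at most $(\varepsilon/2)\log c$ once $c$ is large in terms of $\varepsilon$.
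\end{proof}

For a bounded number of comparable moduli, the error term saves a power of $s$.

\begin{cor}\label{cor:power}
If $s_p\leq Ms$, then $2\log\SC=\log c+O_M(s^{1-1/(3p)})$.
\end{cor}

\begin{proof}
Take $w=2\lceil s_ps^{1/(3p)}\rceil$ in Corollary~\ref{cor:tail} and in Lemma~\ref{lem:cut}, with $K=p$. This gives $\log c\leq2\log\SC+O_M(s^{1-1/(3p)})$. The reverse bound follows from Proposition~\ref{prop:upper}.
\end{proof}

When the moduli are widely spread, we obtain an explicit asymptotic formula.

\begin{cor}
Let $d_j=\gcd(s_1,\dots,s_j)$ and $L=\sum_{j=2}^p(d_{j-1}-d_j)\log(s_j/s_1)$. For every $\varepsilon>0$,
\[
L-O(s_1)\leq\log c\leq(1+\varepsilon)L+O_\varepsilon(s_1).
\]
In particular, if $L/s_1\to\infty$, then $\log c\sim L$ and $2\log\SC\sim L+\log b$.
\end{cor}

\begin{proof}
We have $L=L(s)$. Use \eqref{eq:L}, Proposition~\ref{prop:global} with $Z(w)\leq2^w$, and Theorem~\ref{thm:main}.
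\end{proof}

\subsection{A fixed number of moduli}\label{sec:3.2}

Let $V$ and $\mathcal C$ be as in the introduction, and let $\nu=\max_{v\in V}\|v\|_\infty$. Order $\ZZ^r$ by $x\preceq y$ if $y-x$ is a sum of elements of $V$, with repetitions allowed. For a finite set $X\subset\ZZ^r$, let $i(X)$ be its number of antichains. For $u\in\mathcal C$, let $s(u)$ and $t(u)$ be the smallest and the largest of the numbers $u\cdot v$ with $v\in V$. For real $\tau$ and $w>0$, consider the slab
\[
H(\tau,w)=\{x\in\ZZ^r:\tau\leq u\cdot x<\tau+w\}.
\]
With $Q_n=\{1,\dots,n\}^r$, we define
\begin{equation}\label{eq:sigma}
e_n(u,w)=\frac1{n^r}\int_\RR\log i\bigl(Q_n\cap H(\tau,w)\bigr)\,d\tau,\qquad
e(u,w)=\lim_{n\to\infty}e_n(u,w),\qquad
\sigma_V(u)=\lim_{w\to\infty}e(u,w).
\end{equation}
If $V$ is the standard basis of $\ZZ^p$, then $e_n$ counts the $(p-1)$-dimensional partitions in a box whose boundary lies between two parallel hyperplanes.

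\begin{lem}\label{lem:e}
The limit $e(u,w)$ exists, and $0\leq e_n(u,w)-e(u,w)\leq rhw/n$, where $h=\lceil\nu w/s(u)\rceil$. The function $e$ is continuous in $(u,w)$, homogeneous of degree one in $(u,w)$, and nondecreasing in $w$. Moreover, $e(u,s(u))=s(u)\log2$.
\end{lem}

\begin{proof}
Let $E(X)=\int\log i(X\cap H(\tau,w))\,d\tau$. This set function is translation invariant, monotone, and subadditive, and $E(X)\leq w|X|\log2$. Tiling a large box by translates of $Q_n$ shows that $e$ exists and equals $\inf_ne_n$.

Comparable points of a slab are at $\ell^\infty$-distance at most $h$, so $E$ is additive on sets that are more than $h$ apart. Packing translates of $Q_n$ with period $n+h$ gives $e\geq(n/(n+h))^re_n$, and the stated bound follows. Each $e_n$ is continuous, homogeneous, and nondecreasing in $w$, and the convergence is locally uniform. The last assertion holds because a slab of width $s(u)$ is an antichain.
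\end{proof}

We use Shearer's inequality \cite{CGFS} in the following form. If a family of sets $T_j$ covers each point of a finite set $W$ exactly $k$ times, and $\mathcal A$ is a family of subsets of $W$, then $|\mathcal A|^k\leq\prod_j|\{A\cap T_j:A\in\mathcal A\}|$.

\begin{prop}\label{prop:sandwich}
Let $u$ be admissible and $S=S(u)$. For every integer $w\geq1$,
\[
e(u,w)\leq\log Z(w)\leq e_{R(u)}(u,w).
\]
\end{prop}

\begin{proof}
Write $\pi(x)=u\cdot x$. This is an order-preserving map of $\ZZ^r$ onto $\ZZ$. Since $u$ and $w$ are integral, the integral in \eqref{eq:sigma} is a sum over $\tau\in\ZZ$.

We begin with the upper bound. For $n=R(u)$, the map $\pi$ is injective on $Q_n$. Hence the sets $T_\tau=[0,w)\cap(\pi(Q_n)-\tau)$, $\tau\in\ZZ$, cover each point of the window exactly $n^r$ times. An antichain in $T_\tau$ pulls back to an antichain in $Q_n\cap H(\tau,w)$. Shearer's inequality for the antichains of the window gives $\log Z(w)\leq e_n(u,w)$.

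For the lower bound, let $H=H(0,w)$ and $\Lambda=\ker\pi$. For a subgroup $\Lambda'$ of finite index in $\Lambda$, let $Z_{\Lambda'}$ be the number of $\Lambda'$-invariant filters of $H$. Then $Z_\Lambda=Z(w)$. We claim that
\[
Z_{\Lambda''}\leq Z_{\Lambda'}^2\qquad\text{if }[\Lambda':\Lambda'']=2 .
\]
Choose $z\in\Lambda'\setminus\Lambda''$. If $U$ is a $\Lambda''$-invariant filter, then $X=U\cap(U+z)$ and $X'=U\cup(U+z)$ are $\Lambda'$-invariant filters. Fix $X$ and $X'$, and let $m$ be the number of $\Lambda'$-orbits of components of $X'\setminus X$. By Lemma~\ref{lem:swap}, $U$ contains exactly one of $C$ and $C+z$ for each component $C$. So $U$ is determined by one binary choice for each orbit, and there are at most $2^m$ such filters. By the same lemma, exactly $2^m$ ordered pairs of $\Lambda'$-invariant filters have intersection $X$ and union $X'$. Summing over $(X,X')$ proves the claim.

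By iteration, $\log Z_{k\Lambda}\leq k^{r-1}\log Z(w)$ whenever $k$ is a power of $2$. Choose a basis $x_1,\dots,x_{r-1}$ of $\Lambda$ and a vector $x_r$ with $\pi(x_r)=1$, and let
\[
D=\{m_1x_1+\dots+m_rx_r:0\leq m_1,\dots,m_{r-1}<k,\ 0\leq m_r<w\}.
\]
The translates of $D$ by $k\Lambda$ tile $H$. For fixed $u$ and $w$, only $O(k^{r-2})$ points of $D$ are comparable with a point of $H\setminus D$. Every antichain of the remaining points extends periodically to an antichain of $H$, which generates a $k\Lambda$-invariant filter. Thus
\[
\log i(D)\leq k^{r-1}\log Z(w)+O(k^{r-2}).
\]
Each slab $H(\tau,w)$ with $\tau\in\ZZ$ is a translate of $H$, so it is tiled by translates of $D$. Summed over $\tau$, the number of tiles meeting $Q_n$ is at most $(1+o(1))\,wn^r/|D|$ as $n\to\infty$. By subadditivity, $e(u,w)\leq k^{1-r}\log i(D)$. Now let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
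By Lemma~\ref{lem:e} and Proposition~\ref{prop:sandwich}, for admissible $u$ and integers $w\geq s(u)$ we have
\begin{equation}\label{eq:close}
0\leq\log Z(w)-e(u,w)\leq O_V\left(\frac{w^2}{s(u)R(u)}\right).
\end{equation}
Note also that $R(u)\leq\|u\|_\infty=O_V(t(u))$, because $r\geq2$ and $V$ spans $\RR^r$.

We claim that, for all $u\in\mathcal C$ and all real $w'\geq w\geq3t(u)$,
\begin{equation}\label{eq:cauchy}
e(u,w')-e(u,w)\leq8s(u)t(u)/w .
\end{equation}
By continuity, we may assume that the coordinates of $u$ are linearly independent over $\mathbb Q$. Choose primitive vectors $u_j$ and numbers $\mu_j>0$ with $u_j/\mu_j\to u$. Every fixed nonzero $x\in\ZZ^r$ satisfies $u_j\cdot x\neq0$ for large $j$. Hence $R(u_j)\to\infty$, so $\mu_j\to\infty$ and $u_j$ is admissible for large $j$. Apply \eqref{eq:close} and Corollary~\ref{cor:tail} to $S(u_j)$, with the window lengths $\lceil\mu_jw\rceil$ and $\lceil\mu_jw'\rceil$. After division by $\mu_j$, the logarithmic term and the error in \eqref{eq:close} tend to zero. The homogeneity and continuity of $e$ now give \eqref{eq:cauchy}.

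It follows that $e(u,w)$ converges locally uniformly in $u$ as $w\to\infty$. Hence $\sigma_V$ is finite, continuous, and homogeneous of degree one, and $\sigma_V(u)\geq s(u)\log2$.

To prove (a), take $w=8s_1s_p$. By \eqref{eq:cauchy}, Proposition~\ref{prop:sandwich}, and Proposition~\ref{prop:basic}~(b),
\[
\sigma_V(u)\leq e(u,w)+1\leq\log Z(w)+1\leq\log\bigl((w+1)c\bigr)+1\leq\log(25s_1s_pc).
\]

To prove (b), write $R=R(u)$ and take $w=\lceil2s_pR^{1/3}\rceil$. Corollary~\ref{cor:tail} and \eqref{eq:close} give
\[
\log c\leq e(u,w)+O(s_1R^{-1/3}+\log s_1)\leq\sigma_V(u)+O(s_1R^{-1/3}+\log s_1).
\]
Since $R=O(s_1)$, we have $\log s_1=O(s_1R^{-1/3})$. Together with (a), this proves the formula for $\log c$. The formula for $\log\SC$ follows from Corollary~\ref{cor:power}.
\end{proof}

\begin{rem}\label{rem:all}
Consider any sequence of sets of $p$ moduli with $s_1\to\infty$ and $s_p=O(s_1)$. Pass to a subsequence along which each integer linear relation among $s_1,\dots,s_p$ eventually holds or eventually fails. The relations that eventually hold form a subgroup $\Lambda$ with $\ZZ^p/\Lambda\cong\ZZ^r$, and $r\geq2$ because $s_1\to\infty$. Let $V$ be the image of the standard basis. Then our sets eventually have the form $S(u)$ with $R(u)\to\infty$. Therefore $\log c\sim2\log\SC\sim\sigma_V(u)$ along the subsequence.
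\end{rem}

Write $\sigma_p$ for the function attached to the standard basis of $\ZZ^p$. The next corollary says that generic moduli have the fewest cores on the exponential scale.

\begin{cor}
Fix $p\geq2$. Every set of $p$ moduli satisfies $\log c\geq\sigma_p(s_1,\dots,s_p)-\log(25s_1s_p)$. For all but $o(n^p)$ of the sets with $s_p\leq n$, we have
\[
\log c\sim2\log\SC\sim\sigma_p(s_1,\dots,s_p)\qquad(n\to\infty).
\]
\end{cor}

\begin{proof}
Only $O(\delta n^p)$ sets have $s_1\leq\delta n$. For fixed $R_0$, only $O(n^{p-1})$ sets satisfy a nonzero relation with coefficients at most $R_0$ in absolute value. Apply Theorem~\ref{thm:rate}, and let $\delta\to0$ and $R_0\to\infty$ slowly.
\end{proof}

\begin{example}
Theorem~\ref{thm:anderson} shows that $\sigma_2(s,t)=(s+t)\log(s+t)-s\log s-t\log t$. For $V=\{(1,0),(1,1),(1,2)\}$ and $u=(s,1)$, the number $c$ is a Motzkin number \cite{AL}, so $\sigma_V(1,0)=\log3$. Theorem~\ref{thm:rate} then gives $\SC=3^{s/2+o(s)}$, in agreement with the count of symmetric Motzkin paths in \cite{CHS}.
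\end{example}

\subsection{An unbounded number of moduli}\label{sec:3.3}

Let $\gamma_1<\gamma_2<\cdots$ be the positive elements of $\Gamma$. The number $Z(\gamma_K)$ counts the independent sets of the graph on $[0,\gamma_K)$ in which $x$ and $y$ are adjacent when $|x-y|\in\{\gamma_1,\dots,\gamma_{K-1}\}$. In particular, it depends only on the $K$ smallest moduli.

\begin{thm}\label{thm:many}
For every set of moduli and every $K\geq1$,
\[
\log c=\log Z(\gamma_K)+O\bigl(s_pK^{-1/4}+\log(sK)\bigr),
\]
with an absolute implied constant.
\end{thm}

\begin{proof}
Since $\gamma_K\leq sK$, the lower bound follows from Proposition~\ref{prop:basic}~(b). Let $w=\lceil2s_pK^{1/4}\rceil$. Corollary~\ref{cor:q}~(a) gives $q(v)\leq K^{-1/2}$ for $v>\gamma_K$, so $\log Z(w)\leq\log Z(\gamma_K)+wK^{-1/2}$. Now apply Corollary~\ref{cor:tail}.
\end{proof}

\begin{cor}
Suppose that $s\to\infty$, that $s_p=O(s)$, and that $\gamma_K\sim s$ for each fixed $K$. Then $c=2^{s+o(s)}$ and $\SC=2^{s/2+o(s)}$. In particular, this holds for the moduli $s,s+d,\dots,s+pd$ when $s$ and $d$ are coprime, $p\to\infty$, and $pd=O(s)$.
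\end{cor}

\begin{proof}
We have $2^s\leq Z(\gamma_K)\leq2^{\gamma_K}$. Apply Theorem~\ref{thm:many} with $K$ fixed but arbitrarily large, and then apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Exact counting}\label{sec:3.4}

Let $\operatorname{ind}(G)$ be the number of independent sets of a graph $G$. Provan-Ball \cite{PB} proved that computing $\operatorname{ind}(G)$ is \#P-complete for bipartite graphs.

\begin{thm}
Computing $c(S)$ and computing $\SC(S)$ are both \#P-hard under Turing reductions, even if the moduli are written in unary and satisfy $s_p<3s_1$.
\end{thm}

\begin{proof}
Let $G$ be a bipartite graph on $\{1,\dots,n\}$, and put $\beta_i=i+2ni^2$. The sum $\beta_i+\beta_j$ determines $i+j$ and $i^2+j^2$, so it determines $\{i,j\}$. Let $m=8\beta_n$ and $s=m+1$, and define
\[
E_0=\{\beta_i+\beta_j:i\leq j\text{ and }ij\text{ is not an edge}\},\qquad
E_1=\{m/2+\beta_i:1\leq i\leq n\},\qquad E=E_0\cup E_1 .
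\]
Call $x,y\in E$ \emph{compatible} if $x+y-m$ is negative or lies in $E$. An element of $E_0$ is compatible with every element of $E$. Two elements of $E_1$ are incompatible exactly when they correspond to an edge of $G$.

Let $S'=[s,3s)\setminus(s+E)$ and $S=S'\setminus\{2s-1\}$. The monoids they generate consist of $0$, the moduli, and all integers at least $3s$. So $c(S)-c(S')$ counts the $S$-sets $A$ with minimum $0$ and $2s-1\notin A$. If $y\in A\cap[1,s)$, then $2s-1-y$ is not a modulus, which means that $y\in m-E$. Such a set $A$ is therefore determined by
\[
U=\{x\in E:m-x\in A\}\qquad\text{and}\qquad T=\{x\in E:s+x\notin A\}.
\]
The only remaining condition is that $(s+y)-(m-x)\notin S$ for all $x\in U$ and $y\in T$, that is, that $x$ and $y$ are compatible. The pairs of vertex sets of $G$ with no edge between them are the independent sets of the bipartite double cover of $G$, which consists of two copies of $G$. The core of $A$ is self-conjugate exactly when $y\mapsto2s-1-y$ exchanges $A$ with its complement, that is, when $U=T$. Hence
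\[
c(S)-c(S')=4^{|E_0|}\operatorname{ind}(G)^2\qquad\text{and}\qquad
\SC(S)-\SC(S')=2^{|E_0|}\operatorname{ind}(G).
\]
Since $s=O(n^3)$, either identity gives a polynomial-time reduction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} T. Amdeberhan and E. S. Leven, Multi-cores, posets, and lattice paths, Adv. in Appl. Math. 71 (2015), 1--13.

\bibitem{Anderson} J. Anderson, Partitions which are simultaneously $t_1$- and $t_2$-core, Discrete Math. 248 (2002), 237--243.

\bibitem{BNY} J. Baek, H. Nam, and M. Yu, Johnson's bijections and their application to counting simultaneous core partitions, arXiv:1711.01469.

\bibitem{CDG} L. Casabella, M. D'Anna, and P. A. Garc\'ia-S\'anchez, Ap\'ery sets and the ideal class monoid of a numerical semigroup, arXiv:2302.09647.

\bibitem{CH} H. Cho and J. Huh, Self-conjugate $(s,s+d,\dots,s+pd)$-core partitions and free rational Motzkin paths, arXiv:2004.03208.

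\bibitem{CHS0} H. Cho, J. Huh, and J. Sohn, A bijection between self-conjugate and ordinary partitions and counting simultaneous cores as its application, arXiv:1811.10290.

\bibitem{CHS} H. Cho, J. Huh, and J. Sohn, Counting self-conjugate $(s,s+1,s+2)$-core partitions, arXiv:1904.02313.

\bibitem{CHS2} H. Cho, J. Huh, and J. Sohn, The $(s,s+d,\dots,s+pd)$-core partitions and the rational Motzkin paths, arXiv:2001.06651.

\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl, and J. B. Shearer, Some intersection theorems for ordered sets and graphs, J. Combin. Theory Ser. A 43 (1986), 23--37.

\bibitem{CKP} H. Cohn, R. Kenyon, and J. Propp, A variational principle for domino tilings, J. Amer. Math. Soc. 14 (2001), 297--346.

\bibitem{CHK} H. Constantin, B. Houston-Edwards, and N. Kaplan, Numerical sets, core partitions, and integer points in polytopes, arXiv:1509.06077.

\bibitem{FMS} B. Ford, H. Mai, and L. Sze, Self-conjugate simultaneous $p$- and $q$-core partitions and blocks of $A_n$, J. Number Theory 129 (2009), 858--865.

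\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Correlation inequalities on some partially ordered sets, Comm. Math. Phys. 22 (1971), 89--103.

\bibitem{Lammers} P. Lammers, A generalisation of the honeycomb dimer model to higher dimensions, arXiv:1905.13216.

\bibitem{LMN} J. Linde, C. Moore, and M. G. Nordahl, An $n$-dimensional generalization of the rhombus tiling, Discrete Math. Theor. Comput. Sci. Proc. AA (2001), 23--42.

\bibitem{PB} J. S. Provan and M. O. Ball, The complexity of counting cuts and of computing the probability that a graph is connected, SIAM J. Comput. 12 (1983), 777--788.

\bibitem{Ruozzi} N. Ruozzi, The Bethe partition function of log-supermodular graphical models, Advances in Neural Information Processing Systems 25 (2012).

\bibitem{Sheffield} S. Sheffield, Random surfaces, Ast\'erisque 304 (2005).

\bibitem{Wang} V. Y. Wang, Simultaneous core partitions: parameterizations and sums, arXiv:1507.04290.

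\bibitem{YYZ} S. H. F. Yan, Y. Yu, and H. Zhou, On self-conjugate $(s,s+1,\dots,s+k)$-core partitions, arXiv:1905.00570.

\end{thebibliography}

\end{document}
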